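\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}
\begin{document}
\title{Opening infinitely many nodes with Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract: we give a short proof of Traizet's theorem on differentials with prescribed periods on a surface made of infinitely many spheres joined by necks. It rests on one integral equation and one inequality.}

\section{Introduction}

The subject of this note is the existence and uniqueness of holomorphic 1-forms with given periods. On a compact Riemann surface both are classical: the $A$-periods can be chosen freely, and they determine the form. In infinite genus, the growth of the form and of its periods has to be restricted, and no dimension count is available.

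\medskip

Traizet \cite{traizet} treated the surfaces obtained from an infinite graph by placing a sphere at each vertex and a thin neck along each edge. His main result \cite[Theorem 3]{traizet} says that, for a large class of norms, taking the periods around the necks is an isomorphism of Banach spaces. It is applied to minimal surfaces in \cite{morabito}.

His unknowns are the Laurent coefficients of the differential at all the nodes. He translates the gluing conditions into an infinite linear system and solves it in an auxiliary Banach space, using estimates from coefficients to differentials and back. He then improves the bounds on the coefficients so that the series converge in the necks, and makes a further Laurent analysis for uniqueness. Chen and Traizet \cite{chen} adapt this argument to tori, and we know of no other proof for infinite graphs. So it is natural to ask:

\medskip

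{\em Can the differential be found without expanding it at the nodes?}

\medskip

It can. In each sphere, Cauchy's formula expresses a differential $\omega$ by integrals around the necks. Push each contour through its neck into the next sphere. The formula becomes
$$\omega=\omega_\alpha+K\omega,$$
where $\omega_\alpha$ is a rational differential determined by the periods $\alpha$. We show that this equation is {\em equivalent} to the problem (Lemma \ref{lemma-equation}), and that $K$ is dominated, vertex by vertex, by a small multiple of the adjacency operator of the graph (Lemma \ref{lemma-estimate}). Existence, uniqueness and the norm bound all follow, and the solution is $\sum K^n\omega_\alpha$.

There are no coefficients and no auxiliary space, so the hypothesis of \cite{traizet} that this space is complete is not used. Nothing has to be estimated inside the necks, because the right side of the equation is holomorphic there automatically. The only tools are Cauchy's formula, Liouville's theorem and the geometric series.

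\medskip

The ingredients have the following sources. The closest is \cite{traizet} itself: the first approximation $\omega_\alpha$ and the plan of correcting it by iteration come from there, and expanding $K$ in series gives back Traizet's system (Remark \ref{remark-comparison}). For one neck on a compact surface, Yamada \cite{yamada} derived an integral equation of this kind for differentials already known to exist; see also \cite[Section 3]{mason}. For finite graphs, Grushevsky, Krichever and Norton \cite{gkn} and Hu and Norton \cite{hu} construct differentials by iterating the Cauchy kernels of the components. They solve a jump problem along the middle circles of the necks, and uniqueness in \cite{hu} comes from compactness. Feldman, Kn\"orrer and Trubowitz \cite{fkt} use Cauchy integrals around handles to bound differentials on another class of surfaces of infinite genus. Our contribution is to reduce the whole theorem to the two lemmas. No result of these papers is used in the proof.

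\section{Opening nodes}

We work in the setting of \cite{traizet}, written in terms of half-edges. Let $\Gamma=(V,E)$ be a connected oriented graph whose vertices have finite degree. Loops and multiple edges are allowed. An edge $e$ consists of two half-edges: $(e,-)$ at its origin and $(e,+)$ at its end. If $h$ is a half-edge, $v(h)$ is its vertex and $\bar h$ is the other half of the same edge. We write $H_v$ and $E_v$ for the sets of half-edges and of edges at $v$.

\medskip

Each vertex $v$ carries a copy $S_v$ of $\C\cup\{\infty\}$, with standard coordinate $z$. Let $D(a,r)$ denote the open disk $|z-a|<r$, and fix $\rho>0$. For each half-edge $h$ we are given a point $p_h\in S_{v(h)}$, an open neighborhood $D_h$ of it, and a biholomorphism $z_h:D_h\to D(0,\rho)$ with $z_h(p_h)=0$. The sets $D_h$, $h\in H_v$, are pairwise disjoint.

Let $\bt=(t_e)_{e\in E}$ be complex numbers with $|t_e|<\rho^2$, and put $t_h=t_e$ for both halves of $e$. Define
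$$\Delta_h=\{z\in D_h: |z_h(z)|\leq |t_h|/\rho\},\qquad R_h=D_h\setminus\Delta_h,\qquad
\Sigma_v=S_v\setminus\bigcup_{h\in H_v}\Delta_h,$$
$$\varphi_h=z_h^{-1}\circ\frac{t_h}{z_{\bar h}}\;:\;R_{\bar h}\to D_h.$$
If $t_h\neq 0$, then $\varphi_h$ is a biholomorphism from $R_{\bar h}$ onto $R_h$ with inverse $\varphi_{\bar h}$, and it reverses the direction of loops around the hole. If $t_h=0$, it is the constant $p_h$.

The surface $\Sigma_{\bt}$ is made from the pieces $\Sigma_v$ as follows. When $t_h\neq0$, the rings $R_{\bar h}$ and $R_h$ are identified by $\varphi_h$ and form a neck. When $t_h=0$, the points $p_{\bar h}$ and $p_h$ are put back and identified, and form a node.

\section{Regular differentials}

\begin{definition}
A regular differential on $\Sigma_{\bt}$ is a holomorphic differential $\omega$ on the disjoint union of the $\Sigma_v$ such that, for every $h$,
\begin{enumerate}
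\item if $t_h\neq0$, then $\omega=\varphi_{\bar h}^*\omega$ on $R_h$,
\item if $t_h=0$, then $\omega$ has at most simple poles at $p_h$ and $p_{\bar h}$, and the two residues add up to zero.
\end{enumerate}
\end{definition}
Let $\oint_h$ denote integration along a loop in $R_h$ which goes once around $\Delta_h$ in the positive direction. A regular differential satisfies $\oint_{\bar h}\omega=-\oint_h\omega$. Its {\em periods} are the numbers $\alpha_e=\oint_{(e,+)}\omega$, and we set $L(\omega)=(\alpha_e)_{e\in E}$.

For any $\alpha\in\C^E$ we write $\alpha_{(e,\pm)}=\pm\alpha_e$. Cauchy's theorem in $\Sigma_v$ shows that periods satisfy
\begin{equation}
\label{eq-compatible}
\sum_{h\in H_v}\alpha_h=0\qquad\mbox{for all } v\in V.
\end{equation}

\subsection{Admissible coordinates}

\begin{definition}
The coordinates are admissible if no $p_h$ is $\infty$ and there are constants $0<c_1\leq c_2$ such that, for every $h$,
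\begin{equation}
\label{eq-coordinates}
c_1|z_h|\leq|z-p_h|\leq c_2|z_h|\qquad\mbox{on } D_h.
\end{equation}
\end{definition}
In this case $D(p_h,c_1\rho)\subset D_h\subset\C$. Indeed, for $s<\rho$ the disk $D(p_h,c_1s)$ meets the open set $\{|z_h|<s\}$ but not its boundary, so it lies in that set.

\subsection{Admissible norms}

Let $(\cB_E,\|\cdot\|_E)$ and $(\cB_V,\|\cdot\|_V)$ be normed subspaces of $\C^E$ and $\C^V$. Sequences outside these subspaces are given infinite norm, and inequalities between sequences are understood term by term.

\begin{definition}
\label{def-norms}
The norms are admissible if, for some constant $N\geq1$,
\begin{enumerate}
\item $\cB_E$ and $\cB_V$ are complete,
\item both norms are monotonic: $|x|\leq|y|$ implies $\|x\|\leq\|y\|$,
\item $\big\|\big(\sum_{e\in E_v}|\alpha_e|\big)_{v\in V}\big\|_V\leq N\|\alpha\|_E$ for all $\alpha\in\cB_E$,
\item $\big\|\big(|u_{v(e,-)}|+|u_{v(e,+)}|\big)_{e\in E}\big\|_E\leq N\|u\|_V$ for all $u\in\cB_V$.
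\end{enumerate}
\end{definition}
These are the first four of the five conditions in \cite[Definition 3]{traizet}. For example, the sup norms are admissible when the degrees are bounded.

\begin{remark}
\label{remark-evaluation}\em
Evaluation at a vertex $v$ is continuous on $\cB_V$. Indeed, let $\mathbf{1}_v$ be the indicator of $v$. If some $u\in\cB_V$ has $u_v\neq0$, then point 2 gives $\mathbf{1}_v\in\cB_V$ and $|u_v|\,\|\mathbf{1}_v\|_V\leq\|u\|_V$. The same holds for edges, so \eqref{eq-compatible} defines a closed subspace of $\cB_E$.
\end{remark}

Fix $0<\epsilon\leq c_1\rho$, and let $\Omega_v$ be the complement in $S_v$ of the disjoint open disks $D(p_h,\epsilon)$, $h\in H_v$. For a differential $w$ holomorphic near each of these compact sets, put
$$m_v(w)=\sup_{\Omega_v}\left|\frac{w}{dz}\right|,\qquad m(w)=(m_v(w))_{v\in V},\qquad \|w\|_\Omega=\|m(w)\|_V.$$
The regular differentials with $\|\omega\|_\Omega<\infty$ form the space $\cH^1(\Sigma_{\bt})$. Here is Theorem 3 of \cite{traizet}, with explicit constants.

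\begin{theorem}[Traizet]
\label{theorem-main}
Let the coordinates and the norms be admissible, and let
$$\|\bt\|_\infty\leq\Big(\frac{\epsilon}{4c_2N}\Big)^2.$$
Then $L$ is an isomorphism of Banach spaces from $\cH^1(\Sigma_{\bt})$ onto the space of $\alpha\in\cB_E$ satisfying \eqref{eq-compatible}. Moreover $\|L\|\leq2\pi\epsilon N$ and $\|L^{-1}\|\leq 2N/(\pi\epsilon)$.
\end{theorem}

\section{Proof of Theorem \ref{theorem-main}}

\begin{convention}
We put $\kappa=8c_2^2\|\bt\|_\infty/\epsilon^2$, so that $\kappa\leq\kappa N^2\leq\frac12$. We let $U_v$ be the complement in $S_v$ of the closed disks $|z-p_h|\leq\epsilon/2$, $h\in H_v$, and $U$ the disjoint union of the $U_v$.
\end{convention}

On $\Delta_h$ we have $|z-p_h|\leq c_2|t_h|/\rho\leq\kappa\epsilon/8$, so $\Omega_v\subset U_v\subset\Sigma_v$. Two applications of \eqref{eq-coordinates} give
\begin{equation}
\label{eq-phi}
|\varphi_h(\zeta)-p_h|\leq\frac{c_2|t_h|}{|z_{\bar h}(\zeta)|}\leq\frac{\kappa\epsilon^2}{8|\zeta-p_{\bar h}|}\leq\frac{\epsilon}{4}
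\qquad\mbox{for }\zeta\in D_{\bar h}\cap U.
\end{equation}
We compute $\oint_h$ along loops in the annulus $D_h\cap U$. This annulus contains the circles $|z-p_h|=r$ for $\epsilon/2<r<\epsilon$, and the curves $|z_h|=s$ for $\rho/2<s<\rho$.

We show in turn that $L$ is bounded, onto and injective.

\medskip

\noindent{\bf 1) $L$ is bounded.} Integrate along $|z-p_h|=r$ and let $r\to\epsilon$. The limit circle lies in $\Omega_{v(h)}$, so $|\oint_h\omega|\leq2\pi\epsilon\, m_{v(h)}(\omega)$. Points 2 and 4 of Definition \ref{def-norms} give $\|L(\omega)\|_E\leq2\pi\epsilon N\|\omega\|_\Omega$.

\medskip

\noindent{\bf 2) $L$ is onto.} Let $\alpha\in\cB_E$ satisfy \eqref{eq-compatible}, and let $w$ be any holomorphic differential on $U$. On $U_v$, define
$$\omega_\alpha=\frac{dz}{2\pi i}\sum_{h\in H_v}\frac{\alpha_h}{z-p_h},\qquad Kw=\sum_{h\in H_v}K_hw,$$
where
\begin{equation}
\label{eq-K}
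K_hw=\frac{dz}{2\pi i}\oint_{\bar h}\left(\frac1{z-p_h}-\frac1{z-\varphi_h(\zeta)}\right)w(\zeta).
\end{equation}
By \eqref{eq-phi}, the integrand is holomorphic in $\zeta\in D_{\bar h}\cap U$ when $z\in U_v$, so the choice of loop does not matter. Both $\omega_\alpha$ and $K_hw$ are holomorphic at $\infty$, the first by \eqref{eq-compatible} and the second because the kernel is $O(z^{-2})$.

With the loop $|z_{\bar h}|=s$, formula \eqref{eq-K} defines a holomorphic differential outside the disk $|z_h|\leq|t_h|/s$. Letting $s\to\rho$, we see that $K_hw$ extends holomorphically to the simply connected domain $S_v\setminus\Delta_h$. Hence {\em $Kw$ is holomorphic and exact on the whole of $\Sigma_v$.}

\begin{lemma}
\label{lemma-equation}
A holomorphic differential $\omega$ on $U$ extends to a regular differential on $\Sigma_{\bt}$ with periods $\alpha$ if and only if
\begin{equation}
\label{eq-main}
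\omega=\omega_\alpha+K\omega.
\end{equation}
\end{lemma}
Proof. Each of the two conditions implies that $\omega$ extends holomorphically to every $\Sigma_v$, with $\oint_h\omega=\alpha_h$ for all $h$. So we assume this. Since $\oint_{\bar h}\omega=-\alpha_h$, the terms in $1/(z-p_h)$ cancel on the right side of \eqref{eq-main}:
$$\omega_\alpha+K\omega=\sum_{h\in H_v}\sigma_h,\qquad
\sigma_h=-\frac{dz}{2\pi i}\oint_{\bar h}\frac{\omega(\zeta)}{z-\varphi_h(\zeta)}.$$
As above, $\sigma_h$ is holomorphic on $\C\setminus\Delta_h$. On $R_h$, put
$$\eta_h=\varphi_{\bar h}^*\omega\quad\mbox{if }t_h\neq0,\qquad\quad
\eta_h=\frac{\alpha_h}{2\pi i}\,\frac{dz}{z-p_h}\quad\mbox{if }t_h=0.$$
Then $\eta_h-\sigma_h$ extends holomorphically to $D_h$. Indeed, it is zero if $t_h=0$. If $t_h\neq0$, Cauchy's formula in the region $|t_h|/s<|z_h|<s$ reads
$$\eta_h=\frac{dz}{2\pi i}\int_{|z_h|=s}\frac{\eta_h(x)}{x-z}+\frac{dz}{2\pi i}\int_{|z_h|=|t_h|/s}\frac{\eta_h(x)}{z-x}.$$
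The first term is holomorphic in the disk $|z_h|<s$. The second is $\sigma_h$, by the substitution $x=\varphi_h(\zeta)$, which reverses the direction of the loop.

Consider now the condition
\begin{equation}
\label{eq-extends}
\mbox{for every $h$,\quad $\omega-\eta_h$ extends holomorphically to $D_h$.}
\end{equation}
We show that it is equivalent both to \eqref{eq-main} and to the regularity of $\omega$. Each time the reason is Liouville's theorem: a holomorphic differential on the Riemann sphere is zero.

{\em At a vertex.} The differential $\omega-\omega_\alpha-K\omega$ is holomorphic on $\Sigma_v$. On $R_h$, it differs from $\omega-\eta_h$ by $(\eta_h-\sigma_h)-\sum_{h'\in H_v\setminus\{h\}}\sigma_{h'}$, which is holomorphic on $D_h$. So \eqref{eq-extends} holds if and only if this differential extends holomorphically to each sphere $S_v$, that is, if and only if it vanishes.

{\em At an edge.} If $t_h=0$, condition \eqref{eq-extends} for $h$ and $\bar h$ says that $\omega$ has at most simple poles at $p_h$ and $p_{\bar h}$, with residues $\pm\alpha_h/2\pi i$. This is regularity at the node. If $t_h\neq0$, glue the full disks $D_h$ and $D_{\bar h}$ by $\varphi_h$. The result is a Riemann sphere, with coordinate $z_h=t_h/z_{\bar h}$. Since $\varphi_h^*(\omega-\eta_h)=-(\omega-\eta_{\bar h})$, condition \eqref{eq-extends} for $h$ and $\bar h$ says that $\omega-\eta_h$ extends holomorphically to this sphere. This means that $\omega=\eta_h$ on $R_h$, which is regularity on the neck.
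\eop

\medskip

Let $A$ be the adjacency operator of $\Gamma$:
$$(Au)_v=\sum_{h\in H_v}u_{v(\bar h)}.$$
It preserves inequalities between real sequences. We have $|(Au)_v|\leq\sum_{e\in E_v}(|u_{v(e,-)}|+|u_{v(e,+)}|)$, so points 2, 3 and 4 of Definition \ref{def-norms} give $\|A\|\leq N^2$ on $\cB_V$. Thus $\|\kappa A\|\leq\frac12$.

\begin{lemma}
\label{lemma-estimate}
For every holomorphic differential $w$ on $U$ and every vertex $v$,
$$m_v(Kw)\leq\sup_{U_v}\left|\frac{Kw}{dz}\right|\leq\kappa\,\big(A\,m(w)\big)_v.$$
\end{lemma}
Proof. Compute \eqref{eq-K} along the circle $|\zeta-p_{\bar h}|=r$. For $z\in U_v$, by \eqref{eq-phi}, the kernel has modulus
$$\frac{|\varphi_h(\zeta)-p_h|}{|z-p_h|\,|z-\varphi_h(\zeta)|}\leq\frac{\kappa\epsilon^2/(8r)}{(\epsilon/2)(\epsilon/4)}=\frac\kappa r.$$
So $|K_hw/dz|$ is at most $\kappa$ times the maximum of $|w/d\zeta|$ on the circle. Let $r\to\epsilon$ and sum over $h\in H_v$.
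\eop

\medskip

Put $a=m(\omega_\alpha)$. An edge has at most two halves at $v$, so $a_v\leq\frac1{\pi\epsilon}\sum_{e\in E_v}|\alpha_e|$, and $\|a\|_V\leq\frac N{\pi\epsilon}\|\alpha\|_E$. Consider the two series
\begin{equation}
\label{eq-series}
M=\sum_{n\geq0}(\kappa A)^na,\qquad\qquad\omega=\sum_{n\geq0}K^n\omega_\alpha.
\end{equation}
The first converges in $\cB_V$, with $\|M\|_V\leq2\|a\|_V$. By Remark \ref{remark-evaluation}, it also converges at each vertex. By Lemma \ref{lemma-estimate} and induction, $|K^n\omega_\alpha/dz|\leq((\kappa A)^na)_v$ on $U_v$ for all $n\geq1$. So the second series converges uniformly on each $U_v$, and $m(\omega)\leq M$.

On $U_v$, the operator $K$ involves finitely many integrals along loops in $U$, so it can be applied term by term. This gives \eqref{eq-main}. By Lemma \ref{lemma-equation}, $\omega$ is a regular differential with periods $\alpha$, and
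\begin{equation}
\label{eq-inverse}
\|\omega\|_\Omega\leq\|M\|_V\leq\frac{2N}{\pi\epsilon}\|\alpha\|_E.
\end{equation}

\medskip

\noindent{\bf 3) $L$ is injective.} If $\omega\in\cH^1(\Sigma_{\bt})$ has zero periods, then $\omega=K\omega$ by Lemma \ref{lemma-equation}, and $\|\omega\|_\Omega\leq\frac12\|\omega\|_\Omega$ by Lemma \ref{lemma-estimate}. So $\omega$ vanishes on each $\Omega_v$, and hence on each $\Sigma_v$ by analytic continuation.

\medskip

Thus $L$ is a bounded bijection, and its inverse is bounded by \eqref{eq-inverse}. Its target is complete by Remark \ref{remark-evaluation}, so $\cH^1(\Sigma_{\bt})$ is complete too. The theorem is proved.
\eop

\begin{remark}
\label{remark-comparison}\em
The kernel in \eqref{eq-K} equals $-\sum_{n\geq2}(\varphi_h(\zeta)-p_h)^{n-1}(z-p_h)^{-n}$. So in the notation of \cite[Section 4]{traizet}, $K$ is the composition $\omega_2\circ F$ of the two maps between differentials and coefficients. The fact that the gluing defect vanishes if it extends to both disks also appears there, in the proof of Claim 1, where it is read from the Laurent coefficients.
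\end{remark}

\begin{remark}\em
The bound $m(\omega)\leq M$ gives decay at infinity directly, without the weighted norms used for this purpose in \cite{traizet}. Suppose that each vertex has at most $k$ half-edges, with $k\geq2$, and take the sup norms, with $N=k$. If $\alpha$ vanishes on $E_{v'}$ for all $v'$ at distance less than $d$ from $v$, then $(A^na)_v=0$ for $n<d$. Hence \eqref{eq-series} gives $m_v(\omega)\leq2(k\kappa)^d\|a\|_\infty$.
\end{remark}

\end{document}
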